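\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{df}[prop]{Definition}

\newcommand{\Q}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Cl}{\mathcal{C}\ell}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bone}{\bar{\mathbf{1}}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\three}{\mathbf{3}}
\newcommand{\bthree}{\bar{\mathbf{3}}}
\newcommand{\bi}{\bar\imath}
\newcommand{\bj}{\bar\jmath}

\begin{document}

\title{Morita equivalence, anomalies\\ and the three generations of the Standard Model}
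\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{\textit{MSC-class:} Primary: 58B34; Secondary: 46L87, 81T13, 81T50.\\
\textit{Keywords:} noncommutative geometry; Standard Model; Morita equivalence; fermion generations.}}

\begin{abstract}\noindent
We study finite real spectral triples of KO-dimension $6$, over an arbitrary algebra, whose unimodular gauge group is chiral and free of anomalies. We determine the general form of their chiral spectrum. We then assume that there is a neutral fermion and that one Higgs multiplet gives mass to all fermions, and we ask that the Hilbert space $H$ be a Morita equivalence bimodule between the algebra and its Clifford algebra. We prove that this forces at least three generations and $\dim H\geq 96$. The bound is attained, and only by the algebra $\C\oplus\Q\oplus M_3(\C)$ with the gauge group and the fermions of the three-generation Standard Model. The minimal bimodule is not the usual one: one generation enters it transposed with respect to the other two.
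\end{abstract}

\section{Introduction}
In noncommutative geometry a gauge theory is specified by a finite real spectral triple $(A,H,D,J,\gamma)$. The unitaries of $A$ give the gauge group, the vectors of $H$ label the fermions, and the $1$-forms give the scalar fields. The Standard Model is obtained from
$$
A_F=\C\oplus\Q\oplus M_3(\C)
$$
and three copies of a $32$-dimensional bimodule \cite{Con06,CCM07,vS15}. The axioms allow infinitely many other choices, and a basic problem of the subject is to say what singles out this one. Chamseddine and Connes \cite{CC08} derive $A_F$ from an irreducibility condition and a hypothesis of quaternion linearity. They end with a short list of open questions. Two of these are to explain the quaternions, and to find a mathematical reason why the number of generations should be at least three.

On a spin$^c$ manifold, spinors form a Morita equivalence bimodule between functions and the Clifford algebra \cite{Ply86}. D'Andrea and D\k{a}browski \cite{DD16} asked whether the elements of $H$ are spinors in the same sense, and called this condition \emph{property (M)}. Working with one generation on the usual bimodule, they showed that it fails for the usual grading, and that it can be restored by reversing the grading of the quarks and adding terms to $D$. They left the physical consequences open.

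We show here that property (M) supplies a reason for three generations. We fix neither the algebra nor the bimodule, and put no bound on their size. We assume four qualitative features of the observed fermions (Def.~\ref{df:adm}): they are chiral, their anomalies cancel, one of them is neutral, and one Higgs multiplet gives mass to all of them. These force the algebra to be the sum of $\Q$, $\C$ and complex matrix algebras, and the fermions to come in families of the Standard Model type (Theorem~\ref{thm:fam}). Our main result is that \emph{property (M) then requires at least three families of each kind, and that the smallest solution has the algebra, the gauge group and the fermions of the Standard Model with exactly three generations} (Theorems~\ref{thm:main} and~\ref{thm:exist}). On the way we describe all anomaly free spectra which are complex for the semisimple part of the gauge group (Theorem~\ref{thm:fact}). We also recover $A_F$ from a minimality condition which does not involve $D$ (Theorem~\ref{thm:15}).

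The mechanism is the following. A generation can be made into a bimodule in two ways, exchanged by transposing the left and right actions. The gauge group does not distinguish them, but the Clifford algebra and the unimodularity condition do. Suppose that $p$ generations are of the first kind and $q$ of the second. Property (M) fails unless both kinds are present. If $p=q$, unimodularity removes no gauge field and the theory is anomalous. Hence $p+q\geq 3$.

Finite spectral triples are described by multiplicity matrices \cite{Kra98,PS98,Cac09}, and anomalies were expressed in these terms by Krajewski \cite{Kra98}. For the Standard Model bimodule, the link between unimodularity and anomaly cancellation is due to \'Alvarez, Gracia-Bond\'ia and Mart\'in \cite{AGM95}. The classification begun in \cite{ISS04}, under different hypotheses, treats irreducible triples and has reached six summands with computer assistance \cite{JS09}. The scalar fields of \cite{DD16} were computed in \cite{KL18}. A Hodge-type variant of property (M) is already satisfied by one generation \cite{DDS18}. Concerning the number of generations, the older Connes--Lott action needs at least two \cite{MGV98}, and three are obtained in \cite{YM18} by extending the formalism. Our argument has a precedent in the 3-3-1 models \cite{PP92,Fra92}, where one generation is conjugate to the other two. There the generations differ as representations of an enlarged gauge group, while here they differ only as bimodules.

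In \S\ref{sec:setup} we fix the notation and the hypotheses. Anomalies are studied in \S\ref{sec:anom}, and the algebra and the bimodule are determined in \S\ref{sec:higgs}. The main theorems are proved in \S\ref{sec:M}. In \S\ref{sec:rem} we discuss fermion mixing and the role of the hypotheses, and \S\ref{sec:concl} contains our conclusions.

\section{Mathematical set-up}\label{sec:setup}

By a \emph{finite geometry} $(A,H,D,J,\gamma)$ we mean a finite real spectral triple of KO-dimension $6$. Thus $A$ is a finite-dimensional real $C^*$-algebra, acting faithfully and unitally on a finite-dimensional complex Hilbert space $H=H^+\oplus H^-$. The grading $\gamma$ commutes with $A$, the operator $D$ is odd and selfadjoint, and $J$ is antiunitary. We require
$$
J^2=1,\qquad JD=DJ,\qquad J\gamma=-\gamma J,\qquad [a,JbJ]=[[D,a],JbJ]=0
$$
for all $a,b\in A$. We put $A^\circ=JAJ$, and a subscript $\C$ denotes the complex linear span. The real span of the operators $a[D,b]$ is denoted by $\Omega^1$. It is an $A$-bimodule closed under adjoints, and its elements are odd and commute with $A^\circ$.

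\subsection{Bimodules and the Clifford algebra}
Let $V_i$, $i\in I$, be the irreducible complex $*$-representations of $A$ up to equivalence. Put $n_i=\dim V_i$ and write $V_{\bi}=\bar V_i$. A summand $M_n(\R)$ or $M_k(\Q)$ of $A$ contributes one index $i=\bi$, with $n_i=n$ or $n_i=2k$. A summand $M_n(\C)$ contributes two indices $i\neq\bi$. We call $i$ \emph{abelian} if its summand is $\R$, $\C$ or $M_2(\R)$, and a \emph{colour} if its summand is $M_n(\C)$ with $n\geq 3$.

Let $H_{ij}\subset H$ be the isotypic component on which $a$ acts as on $V_i$ and $JaJ$ acts as on $\bar V_j$. Then $JH_{ij}=H_{ji}$. Denote by $[i,j]$ the graded bimodule with even part $V_i\otimes\bar V_j$ and odd part $V_j\otimes\bar V_i$, with $J$ exchanging the two. Since $H^-=JH^+$, the data $(H,J,\gamma)$ are determined by non-negative integers $m_{ij}$:
\begin{equation}\label{eq:W}
H=\bigoplus_{i,j}\,[i,j]^{\oplus m_{ij}}=\bigoplus_j W_j\otimes\bar V_j \;.
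\end{equation}
Here $W_j$ is the graded $A$-module containing $V_i$ with even multiplicity $m_{ij}$ and odd multiplicity $m_{ji}$. The multiplicity of $V_j$ in the left $A$-module $H$ is $\dim W_j$.

\begin{df}[\cite{DD16}]
Let $\Cl_{\mathrm o}$ be the complex algebra generated by $A$ and $\Omega^1$, and $\Cl_{\mathrm e}$ the one generated by $\Cl_{\mathrm o}$ and $\gamma$. The geometry has \emph{property (M)} if $\Cl_{\mathrm o}'=A^\circ_\C$, and \emph{property (M) with grading} if $\Cl_{\mathrm e}'=A^\circ_\C$.
\end{df}

The first condition implies the second. We shall prove necessary conditions using the weaker one, and construct examples satisfying the stronger one.

\begin{lemma}\label{lem:M}
Property (M), resp.\ property (M) with grading, holds if and only if the non-zero $W_j$ are irreducible and pairwise inequivalent modules over $\Cl_{\mathrm o}$, resp.\ $\Cl_{\mathrm e}$.
\end{lemma}
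\begin{proof}
Either algebra $\Cl$ lies in $(A^\circ)'=\bigoplus_j\mathrm{End}(W_j)$. Its commutant is the sum of the spaces $\mathrm{Hom}_{\Cl}(W_j,W_k)\otimes\mathrm{Hom}(\bar V_j,\bar V_k)$, while $A^\circ_\C$ is the sum of the spaces $1_{W_j}\otimes\mathrm{End}(\bar V_j)$. The claim follows from Schur's lemma.
\end{proof}

\subsection{The gauge group}
The unitary group $\U(A)$ acts on $H$ by $u\mapsto uJuJ$, and its Lie algebra by $\tilde X=X+JXJ$. The even part of $[i,j]$ carries the representation $V_i\otimes V_{\bj}$, and $H^-$ is conjugate to $H^+$. As in \cite{CCM07}, the gauge group is cut out by the unimodularity condition $\det_Hu=1$, the determinant being that of the left action of $u$. We denote by $G$ its identity component, with Lie algebra
$$
\g=\{X\in A: X^*=-X,\ \Tr_HX=0\}\;.
$$
The semisimple part $S=[G,G]$ is a product of groups $\SU(n)$, $\mathrm{Sp}(k)$ and $\mathrm{SO}(n)$. It acts trivially on $V_i$ if $i$ is abelian, and irreducibly otherwise. Moreover, $V_i\simeq V_{\bi}$ as representations of $S$ unless $i$ is a colour.

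A \emph{Higgs multiplet} is a minimal element among the non-zero sub-bimodules of $\Omega^1$ that are closed under adjoints.

\begin{df}\label{df:adm}
A finite geometry is \emph{admissible} if it has the following four properties.
\begin{itemize}\itemsep=0pt
\item It is \emph{chiral}, that is:\\
\emph{(C1)} $H^+$ and $H^-$ are inequivalent representations of $S$;\\
\emph{(C2)} an irreducible representation of $G$ occurring in both $H^+$ and $H^-$ is trivial.
\item It is \emph{anomaly free}: $\Tr(\gamma\tilde X)=\Tr(\gamma\tilde X^3)=0$ for all $X\in\g$.
\item It has a \emph{neutral fermion}: $H$ contains a non-zero $G$-invariant vector.
\item It has a \emph{simple vacuum}: some Higgs multiplet contains an element $\omega=\omega^*$ such that $\Phi=\omega+J\omega J$ is invertible.
\end{itemize}
\end{df}

Condition (C2) excludes charged fermions in vector-like or self-conjugate representations, and is a form of the survival hypothesis \cite{Geo79}. The two traces are the mixed gravitational anomaly and the cubic gauge anomaly. The neutral fermion plays the role of a right-handed neutrino. Finally, $\Phi$ is the matrix of Dirac masses produced by the expectation value $\omega$. Other scalar multiplets may be present, and we do not require $\omega$ to minimize any potential. The triple of \cite{CCM07}, with invertible Yukawa matrices, is admissible for any number of generations.

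\section{Anomaly cancellation}\label{sec:anom}

The Dirac operator plays no role in this section. Call a real vector $(v_i)_{i\in I}$ \emph{even} if $v_{\bi}=v_i$ and \emph{odd} if $v_{\bi}=-v_i$. For $X=-X^*$ in $A$, let $X_i$ be its action on $V_i$ and $\tau_i(X)=\tr X_i$. Note that $\tr X_{\bi}^k=(-1)^k\tr X_i^k$, and that an odd vector $v$ is determined by the linear form $\sum_jv_j\tau_j$. We have
$$
\Tr_HX=\tfrac12\sum\nolimits_j\ell_j\tau_j(X)\;,\qquad \ell_j:=\dim W_j-\dim W_{\bj}\;.
$$
Therefore, for an odd vector $v$,
\begin{equation}\label{eq:prop}
\sum\nolimits_jv_j\tau_j=0\ \text{ on }\g\quad\Longleftrightarrow\quad v\in\R\ell\;.
\end{equation}
Put
$$
\nu_{ij}=m_{i\bj}+m_{j\bi}\;,\qquad C_{ij}=\nu_{ij}-\nu_{\bi\bj}\;.
$$
For $i\neq j$, the integer $\nu_{ij}$ counts the blocks of $H^+$ carrying $V_i\otimes V_j$, and for $i=j$ it is twice their number. The symmetric matrix $C$ records the net chiral spectrum.

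\begin{thm}\label{thm:fact}
Assume (C1), and that $A$ has at most one summand $\R$. The geometry is anomaly free if and only if there is an even vector $e$ such that
\begin{equation}\label{eq:fact}
\sum\nolimits_in_ie_i=0\qquad\text{and}\qquad C_{ij}=e_i\ell_j+e_j\ell_i\quad\forall\;i,j\in I.
\end{equation}
\end{thm}

The restriction on summands $\R$ is harmless, since replacing several of them by their diagonal changes neither $G$ nor the representations $H^\pm$. In terms of characters, \eqref{eq:fact} says that $H^+-H^-$ is the product of the self-conjugate virtual representation $\sum e_iV_i$, of dimension zero, with $\sum\ell_jV_j$. So the product of flavour and colour familiar from the Pati--Salam model is the general solution. A similar factorization of mixed anomalies is known from open string models \cite{IRU99}.

To prepare the proof, put $B_{ij}=\frac12(C_{ij}+C_{\bi j})$. Since $C_{\bi\bj}=-C_{ij}$, this is even in $i$ and odd in $j$, and $C_{ij}=B_{ij}+B_{ji}$. If $\chi_i$ is the character of $V_i$, then
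\begin{equation}\label{eq:char}
\Tr(\gamma\,uJuJ)=\tfrac12\sum\nolimits_{i,j}C_{ij}\chi_i(u)\chi_j(u)=\sum\nolimits_{i,j}B_{ij}\chi_i(u)\chi_j(u)\;.
\end{equation}
Define the odd vector $\kappa_j=\sum_in_iB_{ij}$ and the linear forms $L_i=L_{\bi}=\sum_jB_{ij}\tau_j$. Expand \eqref{eq:char} at $u=e^X$. The terms which are even in $j$ cancel against $B_{ij}$, and we get
\begin{align}
\Tr(\gamma\tilde X)&=\sum\nolimits_j\kappa_j\tau_j(X)=\sum\nolimits_in_iL_i(X)\;,\label{eq:A1}\\
\Tr(\gamma\tilde X^3)&=\sum\nolimits_j\kappa_j\tr X_j^3+3\sum\nolimits_i\tr(X_i^2)\,L_i(X)\;.\label{eq:A3}
\end{align}
The next lemma makes no assumption on summands $\R$.

\begin{lemma}\label{lem:ac}
Let the geometry be anomaly free and satisfy (C1). Then there are a non-abelian index $a$ and a colour $c$ with $B_{ac}\neq0$ and $\ell_c\neq0$. Moreover $\kappa=0$, and $L_i$ vanishes on $\g$ for every non-abelian $i$.
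\end{lemma}
\begin{proof}
Let $j$ be a colour and take $X$ in the Lie algebra $\mathfrak{su}(n_j)$ of its summand. Then \eqref{eq:A3} equals $2\kappa_j\tr X_j^3$. As $n_j\geq3$, we get $\kappa_j=0$.

Restrict \eqref{eq:char} to $S$. The terms in which $j$ is not a colour cancel, and $\chi_i=n_i$ for abelian $i$. If $B_{ij}$ vanished for all non-abelian $i$ and all colours $j$, the result would be the sum of $\kappa_j\chi_j$ over the colours, which is zero. This contradicts (C1). So $B_{ac}\neq0$ for some non-abelian $a$ and some colour $c$.

Let $i$ be non-abelian. Take $Z$ in the centre of $\g$, and $Y\neq0$ in the semisimple part of the Lie algebra of the summand of $i$. Then $Z_i$ is the scalar $\tau_i(Z)/n_i$, and all $\tau_j(Y)$ vanish. For $X=Z+xY$, the coefficient of $x^2$ in \eqref{eq:A3} is
$$
3\,\#\{i,\bi\}\,\tr(Y_i^2)\,\big(L_i(Z)+\kappa_i\tau_i(Z)/n_i\big)\;.
$$
Since linear forms $\tau_j$ vanish on the Lie algebra of $S$, it follows that
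\begin{equation}\label{eq:Li}
L_i+\kappa_i\tau_i/n_i=0\quad\text{on }\g\;.
\end{equation}
For $i=a$, the odd vector representing this form has $c$-component $B_{ac}$; this is also true if $a\in\{c,\bar c\}$, because then $\kappa_a=0$. By \eqref{eq:prop}, $\ell_c\neq0$.

By \eqref{eq:A1} and \eqref{eq:prop}, $\kappa$ is a multiple of $\ell$. From $\kappa_c=0$ we get $\kappa=0$, and \eqref{eq:Li} gives the last claim.
\end{proof}

Since $\ell_c\neq0$, the condition $\Tr_HX=0$ can be solved for $\tau_c(X)$. Hence:
\begin{equation}\label{eq:onto}
\text{$\g$ projects onto the anti-Hermitian part of the sum of all summands but that of $c$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:fact}]
If \eqref{eq:fact} holds, then $B_{ij}=e_i\ell_j$. So $\kappa=0$, all $L_i$ vanish on $\g$, and both anomalies are zero.

Conversely, let the geometry be anomaly free. The anti-Hermitian part of a summand $A_s$ equal to $\C$ or $M_2(\R)$ is one-dimensional, with a coordinate $\theta_s$ such that $\tr X_i^2=-n_i\theta_s^2$ for the indices $i$ of $A_s$. Write $L_s$ for the corresponding form $L_i$. By Lemma~\ref{lem:ac}, the vanishing of \eqref{eq:A3} reduces to
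$$
\sum\nolimits_s\theta_s^2L_s=0\quad\text{on }\g\;.
$$
By \eqref{eq:onto}, the $\theta_s$ are part of a system of linear coordinates on $\g$. A cubic monomial is divisible by at most one $\theta_s^2$, so each $L_s$ vanishes on $\g$. If $A$ has a summand $\R$, its form vanishes too, since $\sum n_iL_i=0$.

Thus every $L_i$ vanishes on $\g$, and $B_{ij}=e_i\ell_j$ by \eqref{eq:prop}. The vector $e$ is even because $B_{ij}$ is even in $i$, and $\kappa_c=0$ gives $\sum n_ie_i=0$.
\end{proof}

\subsection{Neutral and self-conjugate fermions}

\begin{lemma}\label{lem:neutral}
Let the geometry be chiral and anomaly free.
\begin{itemize}\itemsep=0pt
\item[i)] If $H_{ij}$ contains a non-zero $G$-invariant vector, then $G$ acts trivially on it, $n_i=n_j=1$, and either $i=j$ or both summands are $\R$.
\item[ii)] If $V_i\otimes V_j$ is not a trivial representation of $G$, then $\nu_{ij}\nu_{\bi\bj}=0$, so that $\nu_{ij}=\max(C_{ij},0)$. In particular, $H_{ij}=0$ whenever $i=\bi$ is non-abelian and $j=\bj$.
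\end{itemize}
\end{lemma}
\begin{proof}
(i) An invariant vector exists only if $V_i$ and $V_j$ have a common $G$-subrepresentation. The subgroup $\SU(n_c)$ separates $V_c$ and $V_{\bar c}$ from each other and from all other $V_k$. For the remaining indices we use \eqref{eq:onto}. The Lie algebra of a summand other than $\R$ has no invariant vector in its own $V_k$ and acts trivially on those of other summands. The centre of a complex summand separates $V_k$ from $V_{\bar k}$. So $i=j$, or both summands are $\R$, and in the second case we are done.

If $H_{ii}\neq0$, then $V_i\otimes\bar V_i$ occurs in both $H^+$ and $H^-$. By (C2) it is trivial, so $G$ acts on $V_i$ by scalars. By \eqref{eq:onto} and $S\subset G$, this forces $n_i=1$.

(ii) If both numbers are positive, $V_i\otimes V_j$ occurs in $H^+$ and in $H^-$, against (C2). For self-conjugate $i,j$, both numbers equal $m_{ij}+m_{ji}$. If moreover $i$ is non-abelian, $V_i\otimes V_j$ is not trivial.
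\end{proof}

\subsection{The smallest chiral spectrum}
The result of this subsection is not used later. It shows that $A_F$ emerges even without any assumption on the Higgs sector. For the gauge group of the Standard Model given in advance, a related minimality statement is due to Geng and Marshak \cite{GM89}.

We say that there is \emph{no Witten anomaly} \cite{Wit82} if, for each summand $\Q$ of $A$, the number of doublets in $H^+$ is even. The \emph{charged subspace} of $H$ is the orthogonal complement of the $G$-invariant vectors.

\begin{thm}\label{thm:15}
Let the geometry be chiral and anomaly free, with no Witten anomaly. Then the even part of its charged subspace has dimension $d\geq15$. If $d=15$, then $A$ acts on the charged subspace through a quotient isomorphic to $A_F$, and the even part is one generation of the Standard Model, with the usual hypercharges.
\end{thm}
\begin{proof}
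We merge the summands $\R$, and take $a,c,e$ as above, so that $e_a\ell_c\neq0$. By Lemma~\ref{lem:neutral},
\begin{equation}\label{eq:d}
d=\tfrac14\sum\nolimits_{i,j}|C_{ij}|\,n_in_j\;.
\end{equation}
Assume $d\leq15$. As $C_{ic}-C_{i\bar c}=2e_i\ell_c$, the pairs with exactly one index in $\{c,\bar c\}$ contribute at least
\begin{equation}\label{eq:quarks}
n_c\sum\nolimits_{i\neq c,\bar c}n_i|e_i\ell_c|\;.
\end{equation}
Suppose $e_c\neq0$. Since $C_{cc}=2e_c\ell_c$ is an even integer, $|e_c\ell_c|\geq1$. From $\sum n_ie_i=0$ we see that \eqref{eq:quarks} is at least $2n_c^2\geq18$, which is impossible.

So $e_c=0$. The numbers $\epsilon_i:=C_{ic}=e_i\ell_c$ are integers, and \eqref{eq:quarks} is the exact contribution of the pairs involving $c$ or $\bar c$. Exchanging $c$ and $\bar c$ if needed, we have $\epsilon_a>0$. Then \eqref{eq:quarks} equals $2kn_c$, where
$$
k=\sum\nolimits_{\epsilon_i>0}n_i\epsilon_i\geq\#\{a,\bar a\}\,n_a\geq2\;.
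$$
Hence $k=2$ and $n_c=3$, and these pairs contribute $12$. It also follows that the summand of $a$ is $\Q$, that $\epsilon_a=1$, and that the other $\epsilon_i$ are non-positive with $\sum_{i\neq a}n_i|\epsilon_i|=2$.

Put $f_j=C_{aj}=e_a\ell_j$. Then $f_c=1$ and $C_{ij}=\epsilon_if_j+\epsilon_jf_i$. The number of doublets is $\sum_jn_j\max(f_j,0)=3+f'$, and $f'$ is odd because there is no Witten anomaly. The $f'$ further doublets contribute $2f'$ to $d$, so $f'=1$. There is therefore exactly one $l\neq c$ with $f_l>0$; its summand is $\C$ and $f_l=1$.

We have counted $14$ states. The remaining pairs in \eqref{eq:d} have one index in $\{l,\bar l\}$ and do not involve $a,c,\bar c$. If $\epsilon_l=0$, they contribute $2$, which is too much. So $\epsilon_l=\epsilon_{\bar l}=-1$, all other $\epsilon_i$ with $i\neq a$ vanish, and they contribute $1$. Thus $d=15$ and the even charged subspace is
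\begin{equation}\label{eq:gen}
(V_a\otimes V_c)\oplus(V_l\otimes V_{\bar c})\oplus(V_{\bar l}\otimes V_{\bar c})\oplus(V_a\otimes V_l)\oplus(V_{\bar l}\otimes V_{\bar l})\;.
\end{equation}
Since $\ell$ is proportional to $f$, the group $G$ acts through the unitaries $(\lambda,h,m)\in A_F$ with $\lambda\det m=1$. If $V_l$ is given hypercharge $1$, then $V_c$ has hypercharge $-\frac13$, and the five summands have hypercharges $-\frac13,\frac43,-\frac23,1,-2$. These are the right-handed fields $\bar Q_L,u_R,d_R,\bar L_L,e_R$.
\end{proof}

\section{From the Higgs field to the algebra}\label{sec:higgs}

Consider an algebra of the form
\begin{equation}\label{eq:alg}
A=\Q\oplus\bigoplus\nolimits_{j\in F}M_{n_j}(\C)\;,
\end{equation}
with a distinguished element $\one\in F$ such that $n_\one=1$. We identify $j\in F$ with the defining representation of its summand, and denote by $\two$ the representation of $\Q$. For $j\in F$ we define the \emph{direct family} and the \emph{transposed family}
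$$
\F_j=[\one,j]\oplus[\bone,j]\oplus[j,\two]\;,\qquad
\F_j^t=[\bj,\bone]\oplus[\bj,\one]\oplus[\two,\bj]\;.
$$
They are exchanged by $[i,j]\mapsto[\bj,\bi]$, so their even parts are equivalent representations of $\U(A)$. Each has dimension $8n_j$. For $A_F$ we write $F=\{\one,\three\}$, and the usual bimodule for one generation is $\F_\one\oplus\F_\three$.

The bimodule $[i,j]$ contributes $n_j\tau_i+n_i\tau_j$ to $\Tr_H$. Since $\tau_\one+\tau_{\bone}=\tau_\two=0$,
\begin{equation}\label{eq:trfam}
\Tr_{\F_j}=4\tau_j\;,\qquad \Tr_{\F_j^t}=-4\tau_j\;.
\end{equation}

\begin{thm}\label{thm:fam}
Let $(A,H,D,J,\gamma)$ be an admissible finite geometry. Then $A$ is of the form \eqref{eq:alg}, with $n_j\geq3$ for at least one $j$, and
$$
H=\bigoplus\nolimits_{j\in F}\F_j^{\oplus p_j}\oplus(\F_j^t)^{\oplus q_j}\;,\qquad p_j+q_j\geq1\;.
$$
The ratio
\begin{equation}\label{eq:r}
r=\frac{p_j-q_j}{p_j+q_j}
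\end{equation}
is non-zero and does not depend on $j\in F$.
\end{thm}

The quaternions come from the following dimension count.

\begin{lemma}\label{lem:rank}
Let $A_s$ be $\R$ or $\C$, and let $A_t$ be a simple finite-dimensional real $C^*$-algebra. Let $\phi\neq0$ be an element of a simple real $A_t$-$A_s$-bimodule $\mathcal N$.
\begin{itemize}\itemsep=0pt
\item[i)] If $A_t$ is not $\R$, $\C$, $M_2(\R)$ or $\Q$, there is a non-zero projection $\varepsilon\in A_t$ with $\varepsilon\phi=0$.
\item[ii)] If $A_t=\Q$ and $A_s=\C$, there is a unital $*$-homomorphism $\iota:\C\to\Q$ such that $\phi z=\iota(z)\phi$ for all $z\in\C$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $n$ be the dimension of the irreducible complex representations of $A_t$. As $\mathcal N$ is a simple module over $A_t$ or over $A_t\otimes_\R\C$, we have $\dim_\R\mathcal N\leq2n$. On the other hand, $\dim_\R A_t$ is $2n^2$ if $A_t$ is a complex matrix algebra, and $n^2$ otherwise. In case (i) this exceeds $2n$. So $x\phi=0$ for some $x\neq0$, and we take for $\varepsilon$ the support projection of $x^*x$.

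In case (ii), the map $h\mapsto h\phi$ is injective on $\Q$, hence onto $\mathcal N$. So $\phi z=\iota(z)\phi$ defines a unital homomorphism $\iota$. Every unital homomorphism $\C\to\Q$ preserves the involution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fam}]
Let $\M$, $\omega\in\M$ and $\Phi$ be the multiplet, the vacuum and the mass matrix of Def.~\ref{df:adm}. Denote by $1_s$ the unit of a simple summand $A_s$. By minimality, $\M=1_t\M1_s+1_s\M1_t$ for two summands, possibly equal. If $s\neq t$, then $1_t\M1_s$ is a simple bimodule, because any non-zero sub-bimodule $\mathcal N$ of it satisfies $\mathcal N+\mathcal N^*=\M$.

Let $\Sigma\subset I$ be the set of indices of $A_s$ and $A_t$. The operator $\omega$ vanishes on $H_{ij}$ if $i\notin\Sigma$, and $J\omega J$ vanishes on it if $j\notin\Sigma$. Since $\Phi$ is invertible,
\begin{equation}\label{eq:Sigma}
H_{ij}=0\quad\text{unless } i\in\Sigma\text{ or }j\in\Sigma\;.
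\end{equation}

\smallskip\noindent\emph{Step 1: the two summands are $\C$ and $\Q$.}
Some block $H_{i_0j_0}$ contains a non-zero invariant vector, and $\Phi$ does not vanish on it. Applying $J$ if needed, we may assume $\omega H_{i_0j_0}\neq0$. Then $i_0\in\Sigma$, and we name the summands so that $i_0$ belongs to $A_s$. By Lemma~\ref{lem:neutral}(i), $A_s$ is $\R$ or $\C$.

By Lemma~\ref{lem:ac}, there is a non-zero block $H_{kl}$ with both indices non-abelian and at least one of them a colour. By \eqref{eq:Sigma}, and applying $J$ if needed, we may assume $k\in\Sigma$. Then $k$ belongs to $A_t$, and $t\neq s$. Thus $\omega=\phi+\phi^*$ with $\phi=1_t\omega1_s\neq0$.

Suppose $A_t\neq\Q$, and take $\varepsilon$ from Lemma~\ref{lem:rank}(i). Then $\omega\varepsilon=(\varepsilon\phi)^*=0$. If $l\notin\Sigma$, then $\Phi$ vanishes on $\varepsilon H_{kl}\neq0$. If $l\in\Sigma$, then $l$ belongs to $A_t$ and $\Phi$ vanishes on $\varepsilon J\varepsilon JH_{kl}\neq0$. Both cases are impossible, so $A_t=\Q$. We denote its index by $\two$.

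Now $0\neq\omega H_{i_0j_0}\subset H_{\two j_0}$, so $j_0\neq\bj_0$ by Lemma~\ref{lem:neutral}(ii). By part (i) of the same lemma, $i_0=j_0$, and hence $A_s=\C$.

\smallskip\noindent\emph{Step 2: the other summands are complex.}
Let $j\notin\Sigma$ with $W_j\neq0$. By \eqref{eq:Sigma}, $W_j$ contains only representations in $\Sigma$. On $W_j\otimes\bar V_j$ we have $\Phi=\omega$, so $\omega$ is invertible on $W_j$. It exchanges $1_sW_j$ and $1_tW_j$, whence $H_{\two j}\neq0$. By Lemma~\ref{lem:neutral}(ii), $j\neq\bj$. Since $A$ acts faithfully, every summand other than $A_t$ is a complex matrix algebra.

We have also seen that each complex summand, including $A_s$, has an index $j$ with $H_{\two j}\neq0$. By Lemma~\ref{lem:neutral}(ii), exactly one of $\nu_{\two j}$ and $\nu_{\two\bj}$ is non-zero. Let $F$ be the set of indices $j$ with $\nu_{\two j}>0$, and let $\one\in F$ be the one belonging to $A_s$. This gives \eqref{eq:alg}, and $F$ contains a colour by Lemma~\ref{lem:ac}. For $j\in F$ put
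$$
p_j=m_{j\two}\;,\qquad q_j=m_{\two\bj}\;.
$$
Then $p_j+q_j=\nu_{\two j}\geq1$, while $m_{\two j}=m_{\bj\two}=m_{\two\two}=0$.

\smallskip\noindent\emph{Step 3: the multiplicities.}
Take $\iota$ from Lemma~\ref{lem:rank}(ii). Then $\omega$ commutes with the $*$-algebra $A_0=\{z+\iota(z):z\in A_s\}\simeq\C$, and $\Phi$ commutes with $A_0$ and $JA_0J$. Over $A_0$ we have $V_\two\simeq V_\one\oplus V_{\bone}$.

Let $j\in F$, $j\neq\one$. The module $1_tW_j$ is odd and consists of $p_j$ copies of $V_\two$. The odd operator $\omega$ maps it isomorphically onto $1_sW_j$. So $1_sW_j$ is even and consists of $p_j$ copies of $V_\one\oplus V_{\bone}$. In the same way, $W_{\bj}$ consists of $q_j$ even copies of $V_\two$ and $q_j$ odd copies of $V_\one\oplus V_{\bone}$. The blocks of $H$ involving $j$ or $\bj$ therefore add up to $\F_j^{\oplus p_j}\oplus(\F_j^t)^{\oplus q_j}$.

It remains to consider the blocks with both indices in $\Sigma$. Let $K_0$ be the sum of those with no index $\two$, and $K_1$ the sum of those with exactly one. Since $H_{\two\two}=0$, the operator $\Phi$ exchanges $K_0$ and $K_1$. So $K_0^+\simeq K_1^-$ as $A_0$-bimodules. But $K_1^-$ consists of $p_\one$ copies of $V_\two\otimes\bar V_\one$ and $q_\one$ copies of $V_{\bone}\otimes\bar V_\two$. Hence
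$$
m_{\one\one}=p_\one\;,\qquad m_{\bone\one}=p_\one+q_\one\;,\qquad m_{\bone\bone}=q_\one\;,\qquad m_{\one\bone}=0\;.
$$
This says that $K_0\oplus K_1=\F_\one^{\oplus p_\one}\oplus(\F_\one^t)^{\oplus q_\one}$.

\smallskip\noindent\emph{Step 4: the ratio.}
By \eqref{eq:trfam}, $\ell_j=4(p_j-q_j)$ for $j\in F$. There is no summand $\R$, so Theorem~\ref{thm:fact} applies. As $\ell_\two=0$, it gives
$$
p_j+q_j=C_{\two j}=4e_\two(p_j-q_j)\qquad\forall\;j\in F.
$$
Thus $e_\two\neq0$ and $r=1/(4e_\two)$.
\end{proof}

\section{The property (M)}\label{sec:M}

For $A=A_F$ and integers $p\neq q$, define
$$
H_{p,q}=(\F_\one\oplus\F_\three)^{\oplus p}\oplus(\F_\one^t\oplus\F_\three^t)^{\oplus q}\;.
$$
Here $\Tr_H=4(p-q)(\tau_\one+\tau_\three)$, so $G$ is the group of unitaries $(\lambda,h,m)$ with $\lambda\det m=1$. Its representation on $H_{p,q}^+$ is the sum of $p+q$ copies of \eqref{eq:gen} and $p+q$ neutral fermions. This is the Standard Model with $p+q$ generations; in particular it is chiral and anomaly free. The bimodule of \cite{CCM07} is $H_{3,0}$. Conjugating the complex summands of $A_F$ and reversing $\gamma$ exchanges $H_{p,q}$ and $H_{q,p}$.

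\subsection{At least three generations}

\begin{thm}\label{thm:main}
Let $(A,H,D,J,\gamma)$ be an admissible finite geometry satisfying property (M), with or without grading. In the notation of Theorem~\ref{thm:fam}:
\begin{itemize}\itemsep=0pt
\item[i)] for every $j\in F$ the numbers $p_j$ and $q_j$ are positive and distinct, so that there are at least three families of each kind;
\item[ii)] $\dim H\geq96$, with equality if and only if $A=\C\oplus\Q\oplus M_3(\C)$ and $H$ is $H_{2,1}$ or $H_{1,2}$.
\end{itemize}
\end{thm}
\begin{proof}
By Theorem~\ref{thm:fam}, the module $W_\two$ has even and odd parts
\begin{equation}\label{eq:W2}
W_\two^+=\bigoplus\nolimits_{j\in F}V_j^{\oplus p_j}\;,\qquad W_\two^-=\bigoplus\nolimits_{j\in F}V_{\bj}^{\oplus q_j}\;.
\end{equation}
Suppose $r=\pm1$. By \eqref{eq:r}, one of these parts is zero. The elements of $\Omega^1$ are odd and preserve $W_\two$, so they vanish on it, and $\gamma$ acts on it as a scalar. Thus $\Cl_{\mathrm e}$ acts on $W_\two$ through $A_\C$. But $F$ contains $\one$ and a colour, so $W_\two$ is a reducible $A$-module. This contradicts Lemma~\ref{lem:M}.

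Therefore $0<|r|<1$, and (i) follows from \eqref{eq:r}. Consequently
$$
\dim H=8\sum\nolimits_{j\in F}n_j(p_j+q_j)\geq8\,(1\cdot3+3\cdot3)=96\;.
$$
Equality holds exactly when $F=\{\one,\three\}$ and $p_j+q_j=3$ for both $j$. Then $r=\pm\frac13$, and $(p_j,q_j)$ is $(2,1)$ for both $j$ or $(1,2)$ for both $j$.
\end{proof}

\subsection{Three generations are enough}
Fix the embedding $\iota(z)=\mathrm{diag}(z,\bar z)$ of $\C$ in $\Q$. Let $\mathcal D_{p,q}$ be the real vector space of the operators $D$ which make $H_{p,q}$ a finite geometry and for which
\begin{equation}\label{eq:photon}
\phi:=1_\Q D1_\C=1_\Q[D,1_\C]\quad\text{satisfies}\quad \phi z=\iota(z)\phi\quad\forall\;z\in\C.
\end{equation}
This is the massless photon condition of \cite{CCM07}, imposed only on the electroweak block of $D$. Majorana mass terms are allowed in $\mathcal D_{p,q}$ and do not affect $\Omega^1$.

\begin{thm}\label{thm:exist}
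Let $1\leq q<p\leq3q$. For all $D$ in an open dense subset of $\mathcal D_{p,q}$, the geometry $(A_F,H_{p,q},D,J,\gamma)$ is admissible and has property (M).

In particular, an admissible geometry with property (M), and with the gauge group and fermions of the Standard Model with $N$ generations, exists if and only if $N\geq3$.
\end{thm}

We first list the modules $W_j$. Superscripts $\pm$ indicate the parity, and a prime denotes the opposite grading. Put
$$
E_k=\big((V_\one\oplus V_{\bone})^+\oplus V_\two^-\big)\otimes\C^k\;,\qquad
U=\big((V_\one\oplus V_\three)^+\otimes\C^p\big)\oplus\big((V_{\bone}\oplus V_{\bthree})^-\otimes\C^q\big)\;.
$$
From the definition of the families,
\begin{equation}\label{eq:Ws}
W_\three=E_p\;,\quad W_{\bthree}=E_q'\;,\quad W_\two=U\;,\quad W_\one=E_p\oplus U'\;,\quad W_{\bone}=E_q'\oplus U'\;.
\end{equation}
In $H_{p,q}=\bigoplus W_j\otimes\bar V_j$, the operator $J$ exchanges the sum of the terms coming from the $E$'s with the sum of those coming from the $U$'s.

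Call an odd selfadjoint operator $T$ on a graded $A$-module $W$ \emph{irreducible} if only scalars commute with both $A$ and $[T,A]$.

\begin{lemma}\label{lem:irr}
Let $1\leq q<p\leq3q$. Each module in \eqref{eq:Ws} carries an irreducible operator $D_j$. These can be chosen so that $1_\Q D_j1_\C$ satisfies \eqref{eq:photon}, and its sum with its adjoint is invertible on the summands $E_p,E_q'$ and zero on the summands $U,U'$.
\end{lemma}
\begin{proof}
Write $W=\bigoplus_iV_i\otimes M_i$, and let $P_i\in A_\C$ be the isotypic projections. An operator commuting with $A$ has the form $x=\bigoplus1\otimes x_i$. If it also commutes with $[T,A]$, it commutes with $P_iTP_k=P_i[T,P_k]$ for $i\neq k$. Choosing bases of $V_i$ and $V_k$, we view this block as a matrix whose entries are maps $y:M_k\to M_i$. For each entry,
\begin{equation}\label{eq:entries}
x_iy=yx_k\;,\qquad x_ky^*=y^*x_i\;.
\end{equation}
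In particular $x_i$ commutes with $yy^*$.

In any size $k$, let $\Upsilon_1=\mathrm{diag}(1,\dots,k)$, and let $\Upsilon_2$ be the identity plus the matrix with all entries equal to $1$. Both are positive and invertible. Since $\Upsilon_1^2$ is diagonal with simple spectrum and $\Upsilon_2^2$ has no zero entry, only scalars commute with both squares.

\smallskip\noindent\emph{The modules $E_k$ and $E_k'$.}
Let $v_1,v_2$ be the standard basis of $V_\two$. Define a selfadjoint operator $Y_k$ by mapping $V_\one\otimes\C^k$ to $v_1\otimes\C^k$ with $\Upsilon_1$, mapping $V_{\bone}\otimes\C^k$ to $v_2\otimes\C^k$ with $\Upsilon_2$, and adding the adjoints. It is odd and invertible, and satisfies \eqref{eq:photon}. By \eqref{eq:entries}, $x_\two$ commutes with $\Upsilon_1^2$ and $\Upsilon_2^2$, so it is a scalar, and $x_\one,x_{\bone}$ are the same scalar. We put $D_\three=Y_p$ and $D_{\bthree}=Y_q$.

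\smallskip\noindent\emph{The modules $U$ and $U'$.}
As $q\leq p\leq3q$, there are three coordinate projections $R_1,R_2,R_3$ of $\C^p$ onto $\C^q$ whose kernels intersect in zero. Put $y_1=\Upsilon_1R_1$, $y_2=\Upsilon_2R_2$ and $y_3=R_3$. Let $T$ be the odd selfadjoint operator whose blocks from the even to the odd part of $U$ have the entries
$$
\one\to\bthree:\ y_1,y_2,y_3\;;\qquad \one\to\bone:\ y_1\;;\qquad \three\to\bone:\ y_1,y_2,y_3\;;\qquad \three\to\bthree:\ 0\;.
$$
By \eqref{eq:entries}, $x_{\bthree}$ commutes with $y_1y_1^*=\Upsilon_1^2$ and $y_2y_2^*=\Upsilon_2^2$, so it is a scalar $\alpha$. Since $y_1,y_2,y_3$ have no common kernel, the first block gives $x_\one=\alpha$. Since $y_1$ is onto, the second gives $x_{\bone}=\alpha$. The third then gives $x_\three=\alpha$. We put $D_\two=T$.

\smallskip\noindent\emph{The modules $W_\one$ and $W_{\bone}$.}
Let $\Theta$ be any non-zero map from the $V_\one$-component of $U'$, which is odd, to the $V_{\bone}$-component of $E_p$, which is even. Put
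$$
D_\one=(Y_p\oplus T)+\Theta+\Theta^*\;.
$$
Let $x$ commute with $A$ and $[D_\one,A]$. The blocks of $D_\one$ involving $V_\two$ add up to $Y_p\oplus0$, so $x$ commutes with this operator and preserves its range $E_p$ and its kernel $U'$. By the two previous cases, $x$ is a scalar on each of them. As $\Theta$ connects inequivalent representations, $[\Theta+\Theta^*,a]\neq0$ for some $a\in A$, and the two scalars coincide.

For $W_{\bone}$ we argue in the same way with $Y_q\oplus T$. Now $\Theta$ maps the $V_{\bone}$-component of $U'$, which is even, to the $V_\one$-component of $E_q'$, which is odd.

In all five cases the blocks involving $V_\two$ are those of the operators $Y_k$, which proves the last statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Let $D_0=\bigoplus_jD_j\otimes1$ with $D_j$ as in Lemma~\ref{lem:irr}, and put $D=D_0+JD_0J$. This operator is odd, selfadjoint and commutes with $J$. Since $D_0$ commutes with $A^\circ$, the operator $JD_0J$ commutes with $A$. So $[D,a]=[D_0,a]$, the first order condition holds, and $D\in\mathcal D_{p,q}$.

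By construction, every $W_j$ is an irreducible $\Cl_{\mathrm o}$-module. Their dimensions are four times the numbers
$$
q\;<\;p\;<\;p+q\;<\;p+2q\;<\;2p+q\;,
$$
so they are pairwise inequivalent. By Lemma~\ref{lem:M}, property (M) holds.

For any element of $\mathcal D_{p,q}$ with $\phi\neq0$, condition \eqref{eq:photon} shows that $\Q\phi$ is a simple $\Q$-$\C$-bimodule. So $\Q\phi\oplus\phi^*\Q$ is a Higgs multiplet containing $\omega=\phi+\phi^*$. For our $D$, the operator $\omega$ is invertible on the terms of $H_{p,q}$ coming from the $E$'s and zero on their image under $J$. Hence $\omega+J\omega J$ is invertible. The other three conditions of Def.~\ref{df:adm} do not involve $D$ and were checked at the beginning of this section.

Invertibility of $\omega+J\omega J$ is the non-vanishing of a polynomial on $\mathcal D_{p,q}$. Property (M) says that the words of length at most $(\dim H)^2$ in a basis of $A$ and its commutators with $D$ span a space of dimension $\sum_j(\dim W_j)^2$. This is the largest possible value, so the condition is the non-vanishing of one of finitely many minors. Both conditions hold at one point, hence on an open dense set.

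Finally, for $N\geq3$ we can take $q=\lfloor(N-1)/2\rfloor$ and $p=N-q$. For $N\leq2$ the Hilbert space has dimension $32N<96$, which Theorem~\ref{thm:main} excludes.
\end{proof}

\section{Some remarks on mixing and on the hypotheses}\label{sec:rem}

\subsection{Mixing}
The bimodules $H_{2,1}$ and $H_{3,0}$ have the same fermions, but the first order condition allows different couplings on them.

\begin{prop}\label{prop:mix}
Consider an admissible geometry on $H_{2,1}$.
\begin{itemize}\itemsep=0pt
\item[i)] In any simple vacuum, both quark mass matrices are block diagonal, with blocks of sizes $2$ and $1$.
\item[ii)] If property (M) holds, with or without grading, then $\Omega^1$ contains leptoquarks, that is, non-zero elements connecting the summands $\C$ and $M_3(\C)$.
\end{itemize}
\end{prop}
\begin{proof}
(i) By the proof of Theorem~\ref{thm:fam}, $\Sigma=\{\one,\bone,\two\}$. So $\Phi$ preserves $W_\three\otimes\bar V_\three$ and $W_{\bthree}\otimes\bar V_{\bthree}$. Together with their images under $J$, these are the two direct quark families and the transposed one.

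(ii) By \eqref{eq:W2}, only these two summands act on $W_\two$, and both do. If no element of $\Omega^1$ connected them, $W_\two$ would be reducible.
\end{proof}

There is no analogue of (i) for the charged leptons. The block $[\bone,\one]$, which contains $e_R$, is its own transpose, so it is common to the two kinds of family. The component of $\omega$ on $W_\one$ couples its three copies to the two direct doublets. The component on $W_{\bone}$, conjugated by $J$, couples the same three copies to the transposed doublet. The charged lepton mass matrix is therefore an arbitrary $3\times3$ matrix as $D$ ranges over $\mathcal D_{2,1}$.

Thus the Higgs doublet gives unrestricted lepton mixing, but only one angle of quark mixing. The measured mixing of the third quark family with the other two is small but not zero. In this geometry it would have to be induced by the additional scalars, together with the CP-violating phase. We have not investigated whether this can be done.

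\subsection{The hypotheses}
Without property (M) there is no constraint on the number of generations, since $H_{1,0}$ carries admissible geometries.

Without anomaly cancellation there is no constraint either. The one-generation triple of \cite{DD16}, with its modified grading, has property (M) with grading and bimodule $\F_\one\oplus\F^t_{\bthree}$. Here $C_{\two\one}=C_{\two\bthree}=1$, while $\ell_\one=4$ and $\ell_{\bthree}=-4$. By Theorem~\ref{thm:fact}, the modified grading makes the unimodular gauge group anomalous. The anomaly disappears if one imposes $\det m=\lambda$ instead of unimodularity, and relabels quarks as antiquarks. So Theorem~\ref{thm:main} does depend on the standard form $\det_Hu=1$ of the condition.

The neutral fermion is also needed. Over $\Q\oplus\Q\oplus M_4(\C)$, take the Pati--Salam bimodule $[\two_R,\mathbf 4]\oplus[\mathbf 4,\two_L]$, with the Dirac operator given by the identity map between the two doublets in $W_{\mathbf 4}$. It satisfies the other three conditions of Def.~\ref{df:adm}. By Lemma~\ref{lem:M} it has property (M) with grading, because $W_{\two_L}$ and $W_{\two_R}$ are copies of $V_{\mathbf 4}$ of opposite parity.

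\section{Conclusions}\label{sec:concl}
Property (M) expresses that the internal degrees of freedom of the fermions are spinors of the finite space. We have shown that the Standard Model admits such a description, compatibly with unimodularity, anomaly cancellation and the Higgs mechanism, precisely when it has at least three generations. Among all admissible finite geometries with this property, the smallest have dimension $96$, and this determines the algebra, the hypercharges and the number of generations. The quaternions are a consequence of the hypotheses, and the three colours and three generations are the least values they allow.

These results are kinematical. They give a lower bound on the number of generations, and the value three is selected by minimality. We have not shown that the simple vacuum minimizes the spectral action, and we make no claim about the Higgs mass. Whether $H_{2,1}$ describes nature depends on the masses of the leptoquarks and on the quark mixing that they can induce, and these remain to be computed.

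\end{document}
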